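\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1.}\ }{\hfill$\bullet$\par\medskip}
\def\RR{\mathbb R}
\def\e{\varepsilon}

\title{\bf A short proof of symmetrization for Fisher-KPP fronts with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roquejoffre and Tarfulea showed that the level sets of solutions to the
fractional Fisher-KPP equation become spheres, up to an exponentially small
relative error. Their argument rests on decay estimates for the first and
second derivatives of the solution. We give a short proof that needs no such
estimates. Long jumps are replaced by a radial source proportional to the total
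mass, and the remaining error is controlled by a single power of $|x|$, used as
a barrier. The proof also gives a formula for the limiting radius and an
explicit rate, and it allows algebraically decaying data. The derivative
estimates are then recovered as a consequence.
\end{abstract}

\section{Introduction}

This paper gives an elementary explanation of why Fisher-KPP fronts with
fractional diffusion become round. We consider
\begin{equation}\label{FKPP}
\partial_tu+\Lambda^\alpha u=f(u)\quad\text{in }\RR^d\times(0,+\infty),
\qquad u(\cdot,0)=u_0,
\end{equation}
where $d\geq1$, $\alpha\in(0,2)$ and, with $c=c_{d,\alpha}$ the usual
normalizing constant,
$$
\Lambda^\alpha v(x)=(-\Delta)^{\alpha/2}v(x)
=c\ \mathrm{P.V.}\int_{\RR^d}\frac{v(x)-v(y)}{|x-y|^{N}}\,dy,
\qquad N=d+\alpha .
$$
The reaction $f\in C^2([0,+\infty))$ satisfies the KPP conditions
$f(0)=f(1)=0$, $f>0$ on $(0,1)$, and $f'(p)<f(p)/p$ for $p>0$. We write
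$\kappa=f'(0)$ and $\lambda=\kappa/N$. Since $f(p)/p$ is decreasing, we have
$\kappa>0$ and
\begin{equation}\label{f}
f(p)\leq\kappa p,\qquad f'\leq\kappa,\qquad f<0\ \text{ on }(1,+\infty).
\end{equation}

For localized data, Cabr\'e and Roquejoffre \cite{CR} located the front at
$|x|=e^{(\lambda+o(1))t}$. Cabr\'e, Coulon and Roquejoffre \cite{CCR}, working
with a logistic reaction, trapped it between two constant multiples of
$e^{\lambda t}$. Motivated by simulations of Coulon, Roquejoffre and Tarfulea
\cite[Theorem 1.3]{RT} then showed that the rescaled level sets converge to
spheres exponentially fast, provided $u_0$ decays exponentially. We prove their
theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $u_0\geq0$ be continuous and not identically zero, with
$u_0(x)=O(|x|^{-d-\alpha-\e})$ at infinity for some $\e>0$. Let
$0<\delta<\lambda\min(1,\alpha,\e)$. For each $h\in(0,1)$ there are positive
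constants $q_h=q_h(u_0)$ and $C$ such that, for all large $t$,
\begin{equation}\label{levels}
\begin{array}{ll}
u(x,t)>h&\text{ if }\ |x|\leq q_he^{\lambda t}(1-Ce^{-\delta t}),\\[2pt]
u(x,t)<h&\text{ if }\ |x|\geq q_he^{\lambda t}(1+Ce^{-\delta t}).
\end{array}
\end{equation}
In particular, $\{u=h\}$ meets every ray from the origin, and its points satisfy
$|x|=q_he^{\lambda t}(1+O(e^{-\delta t}))$.
\end{theorem}

The only earlier proof we know of is that of \cite{RT}. It starts from the
two-sided bounds of \cite{CCR}, and estimates $\nabla u$ and $\nabla^2u$ in
three ranges of $|x|$, which must then be matched. This gives
$|\Lambda^\alpha u|\leq Ce^{-\delta t}u$ and reduces \eqref{FKPP} to a perturbed
ODE, whose initial value comes from an expansion of $u(x,1)$ at infinity.

We keep the idea of reducing to an ODE, but we compute the leading part of the
diffusion instead of bounding it. Split $\Lambda^\alpha u(x)$ into the jumps
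longer than $|x|/2$ and the shorter ones. Seen from a distant point $x$, the
solution looks like a point mass $M(t)=\int u(y,t)\,dy$ at the origin. The long
jumps therefore act as the radial source $cM(t)|x|^{-N}$, and we expect $u$ to
follow
\begin{equation}\label{ODE}
\dot v=f(v)+cM(t)|x|^{-N},\qquad v(0)=0.
\end{equation}
The short jumps obey the maximum principle, so they only have to be evaluated
on explicit comparison functions, never on $u$. This is why derivative
estimates are unnecessary. Apart from standard facts on the Cauchy problem, the
only result we quote for Theorem \ref{main} is the classical upper bound on the
heat kernel. The method has three further benefits.
\begin{itemize}
\item It identifies the radius. With $\Psi$ the explicit function \eqref{Psi},
which is $h/(1-h)$ when $f(u)=u-u^2$,
\begin{equation}\label{qh}
q_h=\Big(\frac{A}{\Psi(h)}\Big)^{1/N},\qquad
A=c\int_0^{+\infty}e^{-\kappa t}M(t)\,dt .
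\end{equation}
\item It covers the algebraically decaying data anticipated in \cite{RT}. For
exponentially decaying data and $\alpha\geq1$, every rate $\delta<\lambda$ is
allowed. No rate $\delta>\lambda$ can hold for all such data, because
translating $u_0$ translates the level sets.
\item The derivative estimates of \cite[Theorem 1.2]{RT} become a consequence.
We state them for $t\geq1$, as $u_0$ is only continuous.
\end{itemize}

\begin{theorem}\label{grad}
Let $u_0$ be as in Theorem \ref{main}. There are $\delta>0$, depending on
$d,\alpha,\e,f$, and $C>0$, depending also on $u_0$, such that
$$
|\nabla u(x,t)|+|\nabla^2u(x,t)|\leq Ce^{-\delta t}u(x,t)
\qquad\text{for }x\in\RR^d,\ t\geq1 .
$$
\end{theorem}

Several of our ingredients have precedents. Comparison with ODE profiles of
time-dependent amplitude comes from \cite{CCR}, and the predominance of the ODE
also appears in M\'el\'eard--Mirrahimi \cite{MM}. Isolating the long jumps is an
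analytic form of the ``one large jump'' principle for branching processes; see
Durrett \cite{D} and Ren--Song--Zhang \cite{RSZ}. For bounded heavy-tailed
kernels on the line, Hu \cite{H} recently showed that the tail coefficient of
$u(\cdot,t)$ is a discounted integral of the mass, which converges to the
analogue of $A$. His tail expansion holds on bounded time intervals, and his
level sets are located up to constant factors. Our main estimate, Proposition
\ref{key}, is uniform in time and remains accurate at the front.

Section 2 introduces the limiting profile and a rough upper bound on $u$. The
main estimate is proved in Section 3, and Theorem \ref{main} follows in
Section 4. Section 5, which is not needed for Theorem \ref{main}, contains the
proof of Theorem \ref{grad}.

\section{Preliminary material}

Given $\delta$ as in Theorem \ref{main}, we fix $\gamma$ and $\mu$ with
$$
\delta/\lambda<\gamma<\min(1,\alpha,\e),\qquad
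\mu=\kappa+\gamma\lambda-\delta>\kappa .
$$
Constants $C$, including those implied by $O(\cdot)$, may depend on
$d,\alpha,f,u_0,\delta,\gamma,h$, but never on $x$ or $t$.

\subsection{Invariant coordinates and the limiting profile}

Let $\xi=xe^{-\lambda t}$. All errors will be measured by the function
$$
E(x,t)=e^{\mu t}|x|^{-N-\gamma}=e^{-\delta t}|\xi|^{-N-\gamma}.
$$
It grows faster than $e^{\kappa t}$ at fixed $x$, which will make it a barrier,
and yet it decays at fixed $\xi$. The profile is given by the change of unknown
that turns $\dot v=f(v)$ into $\dot z=\kappa z$.

\begin{lemma}\label{profile}
The function
\begin{equation}\label{Psi}
\Psi(h)=h\exp\int_0^h\Big(\frac{\kappa}{f(p)}-\frac1p\Big)dp
\end{equation}
is an increasing bijection from $[0,1)$ to $[0,+\infty)$. Its inverse $\Phi$
satisfies, for $z>0$,
$$
\kappa z\Phi'=f(\Phi),\qquad 0<\Phi'\leq1,\qquad
1-\Phi'\leq C\min(1,z),\qquad z|\Phi''|\leq C .
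$$
\end{lemma}

\begin{pf}
The integrand is nonnegative by \eqref{f}. It is bounded near $0$ because
$f\in C^2$, and it is not integrable near $1$ because $f(p)\leq C(1-p)$. Hence
$\Psi'=\kappa\Psi/f\geq1$, $\Psi'(0^+)=1$ and $\Psi(1^-)=+\infty$. This gives
the bijectivity and the first two properties of $\Phi$. Differentiating the
first one, we get $\kappa z\Phi''=(f'(\Phi)-\kappa)\Phi'$, so that
$z|\Phi''|\leq C\Phi\leq C\min(1,z)$. Together with $\Phi'(0^+)=1$, this gives
the other two.
\end{pf}

\subsection{Heat kernel and total mass}

The heat kernel $\rho_t$ of $\Lambda^\alpha$ is a probability density, and it
satisfies (see \cite{BG})
\begin{equation}\label{kernel}
\frac{C^{-1}t}{(t^{1/\alpha}+|x|)^{N}}\leq\rho_t(x)\leq
\frac{Ct}{(t^{1/\alpha}+|x|)^{N}} .
\end{equation}
We recall the standard facts on the Cauchy problem; see \cite{CR} for existence
and comparison. The solution $u$ is continuous up to $t=0$, and
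$0\leq u\leq\max(1,\sup u_0)$. By the usual bootstrap in Duhamel's formula, it
is $C^1$ in $t$ and $C^2$ in $x$ for $t>0$. Since $-Cu\leq f(u)\leq\kappa u$,
comparison gives
\begin{equation}\label{linear}
e^{-Ct}\rho_t*u(\cdot,s)\leq u(\cdot,s+t)\leq e^{\kappa t}\rho_t*u(\cdot,s)
\qquad(s\geq0,\ t>0).
\end{equation}
In particular $u>0$ for $t>0$.

\begin{lemma}\label{rough}
For all $t\geq0$,
$$
u(x,t)\leq C\min(1,e^{\mu t}|x|^{-N}),\qquad
M(t)\leq Ce^{(\kappa-\delta)t},\qquad
\int_{\RR^d}|y|^\gamma u(y,t)\,dy\leq Ce^{\mu t}.
$$
\end{lemma}

\begin{pf}
In the integral $\int\rho_t(x-y)u_0(y)\,dy$, at least one of $|x-y|$ and $|y|$
is $\geq|x|/2$. As $\rho_t$ and $u_0$ are integrable, we get
$\rho_t*u_0(x)\leq C(1+t)|x|^{-N}$. The first bound follows from
\eqref{linear} and $\mu>\kappa$. Integrating it, we find
$$
\int_{\RR^d}|y|^\theta u(y,t)\,dy\leq Ce^{\mu t(d+\theta)/N}
\qquad\text{for }\theta\in\{0,\gamma\}.
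$$
It remains to note that $d+\gamma<N$ and
$\mu d/N\leq d\lambda+\gamma\lambda-\delta\leq\kappa-\delta$.
\end{pf}

Thus $M$ is continuous, by dominated convergence, and the constant $A$ in
\eqref{qh} is finite and positive. The function
$k(t)=c\int_0^te^{\kappa(t-s)}M(s)\,ds$ satisfies
\begin{equation}\label{k}
k'=\kappa k+cM,\qquad k(0)=0,\qquad
0\leq A-e^{-\kappa t}k(t)\leq Ce^{-\delta t}.
\end{equation}

\section{The main estimate}

Our approximate solution of \eqref{ODE} is the radial function
$$
W(x,t)=\Phi\big(k(t)|x|^{-N}\big),\qquad x\neq0 .
$$

\begin{proposition}\label{key}
There is $K>0$ such that $|u-W|\leq KE$ for all $x\neq0$ and $t\geq0$.
\end{proposition}

The proof uses the short-jump part of $\Lambda^\alpha$,
$$
Lv(x)=c\ \mathrm{P.V.}\int_{B_x}\frac{v(x)-v(y)}{|x-y|^N}\,dy,
\qquad B_x=\{y:\ |y-x|\leq|x|/2\}.
$$
Clearly $Lv(x)\leq0$ if $v\geq v(x)$ on $B_x$. Moreover, by Taylor's formula and
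the symmetry of $B_x$,
\begin{equation}\label{Taylor}
|Lv(x)|\leq C|x|^{2-\alpha}\sup_{B_x}|\nabla^2v| .
\end{equation}
We first check that $u$ and $W$ solve the same equation up to $O(E)$, and then
compare them.

\subsection{Long jumps: a radial source}

\begin{lemma}\label{source}
For $|x|\geq1$ and $t>0$, both $v=u$ and $v=W$ satisfy
\begin{equation}\label{same}
\partial_tv+Lv=f(v)+cM(t)|x|^{-N}+O(E).
\end{equation}
\end{lemma}

\begin{pf}
We begin with $u$. Let $J(y)=|x-y|^{-N}$ outside $B_x$ and $J(y)=0$ in $B_x$, so
that
$$
\partial_tu+Lu-f(u)=Lu-\Lambda^\alpha u
=c\int J(y)u(y,t)\,dy-c\,u(x,t)\int J(y)\,dy .
$$
The last term is $O(|x|^{-\alpha}u)=O(E)$, by Lemma \ref{rough}. Next,
$$
\big|J(y)-|x|^{-N}\big|\leq C|x|^{-N}\min\Big(1,\frac{|y|}{|x|}\Big)
\leq C|x|^{-N-\gamma}|y|^\gamma .
$$
This follows from the mean value theorem if $|y|<|x|/2$, and from
$0\leq J\leq2^N|x|^{-N}$ otherwise. By Lemma \ref{rough} again,
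$\int Ju\,dy=M|x|^{-N}+O(E)$, and \eqref{same} holds for $u$.

We turn to $W$. With $z=k(t)|x|^{-N}$, Lemma \ref{profile} and \eqref{k} give
$$
\partial_tW=\Phi'(z)\big(\kappa z+cM|x|^{-N}\big)=f(W)+cM|x|^{-N}\Phi'(z).
$$
Here $0\leq1-\Phi'(z)\leq Cz^{\gamma/N}\leq Ce^{\gamma\lambda t}|x|^{-\gamma}$
and $M\leq Ce^{(\kappa-\delta)t}$. So replacing $\Phi'(z)$ by $1$ costs $O(E)$.
Finally, the chain rule and Lemma \ref{profile} give
\begin{equation}\label{DW}
|\nabla^jW|\leq Ce^{\kappa t}|x|^{-N-j},\qquad j=0,1,2,
\end{equation}
whence $|LW|\leq Ce^{\kappa t}|x|^{-N-\alpha}\leq CE$ by \eqref{Taylor}.
\end{pf}

\subsection{Short jumps: the maximum principle}

\begin{pf}[Proof of Proposition \ref{key}]
Let $w$ be either $u-W$ or $W-u$. By Lemma \ref{source} and $f'\leq\kappa$,
there is $C_1$ such that
$$
\partial_tw+Lw\leq\kappa w+C_1E\qquad\text{wherever }w>0,\ |x|\geq1,\ t>0 .
$$
Set $\beta=(\mu-\kappa)/2$. By \eqref{Taylor} we have
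$|LE|\leq C|x|^{-\alpha}E$, so there is $R\geq1$ such that
$$
\partial_tE+LE\geq(\kappa+\beta)E\qquad\text{for }|x|\geq R .
$$
Choose $K>C_1/\beta$ so large that $w\leq KE$ both for $t=0$ and for
$0<|x|\leq R$. This is possible because $|w(x,0)|=u_0(x)\leq C|x|^{-N-\gamma}$
and $w$ is bounded.

For $\eta>0$, consider $Z=KE+\eta e^{\kappa t}-w$. It is positive for $t=0$ and
for $0<|x|\leq R$. On bounded time intervals it is also positive for large
$|x|$, since $|w|\leq Ce^{\mu t}|x|^{-N}$. If $Z$ is not positive everywhere,
there is therefore a first time $t>0$ at which it vanishes, at some point
$|x|>R$. At that point $w=KE+\eta e^{\kappa t}>0$, and
$$
0\geq\partial_tZ+LZ\geq(\kappa+\beta)KE+\kappa\eta e^{\kappa t}-\kappa w-C_1E
=(\beta K-C_1)E>0 .
$$
This contradiction shows that $Z>0$. We conclude by letting $\eta\to0$.
\end{pf}

\section{Asymptotic symmetrization}

\subsection{Behavior of $u$ behind the front}

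Proposition \ref{key} gives no information near $\xi=0$. The next lemma rules
out pieces of the level set in that region.

\begin{lemma}\label{inside}
Let $h\in(0,1)$ and $r(t)=r_0e^{\lambda t}$ with $r_0>0$. If $u>h$ on
$\{r(t)\leq|x|\leq2r(t)\}$ for all large $t$, then $u>h$ on $\{|x|\leq2r(t)\}$
for all large $t$.
\end{lemma}

\begin{pf}
Pick $\sigma>0$ with $f(p)\geq3\sigma p$ on $[0,h]$. Pick $T>0$ such that, for
$t\geq T$, the hypothesis holds and $c\int_{|y|>r(t)}|y|^{-N}dy\leq\sigma$. Set
$\ell(t)=\min(h,\eta e^{\sigma t})$, where $\eta>0$ is so small that the
inequality
$$
u(\cdot,t)>\ell(t)\quad\text{on }\{|x|\leq2r(t)\}
$$
holds at $t=T$. It suffices to show that it persists for all $t\geq T$.

Suppose it first fails at a time $t>T$, at a point $x$. By hypothesis
$|x|<r(t)$, so $u(y,t)\geq\ell(t)=u(x,t)$ whenever $|y-x|\leq r(t)$. Since
$u\geq0$ elsewhere, we get $\Lambda^\alpha u(x,t)\leq\sigma\ell(t)$, and
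\eqref{FKPP} yields $\partial_tu(x,t)\geq2\sigma\ell(t)$. But at a first contact
$\partial_tu(x,t)\leq\ell'(t^-)\leq\sigma\ell(t)$, a contradiction.
\end{pf}

\subsection{Location of the level sets}

\begin{pf}[Proof of Theorem \ref{main}]
Let $U(r)=\Phi(Ar^{-N})$. Then $U'<0$ on $(0,+\infty)$, and $U(q_h)=h$ for $q_h$
given by \eqref{qh}. Since $\Phi$ is $1$-Lipschitz, Proposition \ref{key} and
\eqref{k} give
\begin{equation}\label{conv}
\big|u(x,t)-U(|\xi|)\big|\leq
Ce^{-\delta t}\big(|\xi|^{-N}+|\xi|^{-N-\gamma}\big).
\end{equation}
For $|\xi|\geq q_h/4$, the right side is at most $C_0e^{-\delta t}$ for some
$C_0$. Fix $C>C_0/(q_h|U'(q_h)|)$. For large $t$ we have
$$
U\big(q_h(1-Ce^{-\delta t})\big)>h+C_0e^{-\delta t},\qquad
U\big(q_h(1+Ce^{-\delta t})\big)<h-C_0e^{-\delta t}.
$$
As $U$ is decreasing, this proves \eqref{levels} in the region
$|\xi|\geq q_h/4$. In particular $u>h$ on $\{q_h/4\leq|\xi|\leq q_h/2\}$ for
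large $t$, and Lemma \ref{inside} with $r_0=q_h/4$ covers the region
$|\xi|<q_h/4$.
\end{pf}

\section{The gradient decay estimate}

Here we need two more standard facts. First, the bootstrap of Section 2.2 bounds
$\nabla u$ and $\nabla^2u$ on $\RR^d\times[t_0,+\infty)$ for each $t_0>0$, and
allows us to differentiate \eqref{FKPP} once in $x$. Second,
\begin{equation}\label{gradkernel}
|\nabla\rho_t(x)|\leq\frac{C\rho_t(x)}{t^{1/\alpha}+|x|}.
\end{equation}
Indeed, $\nabla\rho_t(x)$ equals $-2\pi x$ times the kernel in dimension $d+2$ at
radius $|x|$ (see \cite{BJ}), and \eqref{kernel} applies in both dimensions.

Set $\tau=1/3$. The following smoothing lemma is proved by the classical device
of freezing the coefficient.

\begin{lemma}\label{smooth}
Let $\partial_tw+\Lambda^\alpha w=bw$ on $\RR^d\times[0,\tau]$, with $w$ and
$\nabla w$ bounded and $|b|+|\nabla b|\leq B$. Then
$|\nabla w(\cdot,\tau)|\leq C_B\,\rho_\tau*|w(\cdot,0)|$.
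\end{lemma}

\begin{pf}
Fix $x$. After multiplying $w$ by $\exp(-\int_0^tb(x,s)\,ds)$, we may assume that
$|b(y,t)|\leq B\min(2,|x-y|)$. By comparison,
$|w(\cdot,t)|\leq e^{2Bt}\rho_t*|w(\cdot,0)|$. Duhamel's formula gives
$$
\nabla w(x,\tau)=\big(\nabla\rho_\tau*w(\cdot,0)\big)(x)
+\int_0^\tau\!\!\int\nabla\rho_{\tau-t}(x-y)\,b(y,t)\,w(y,t)\,dy\,dt .
$$
By \eqref{gradkernel}, $|\nabla\rho_\tau|\leq C\rho_\tau$ and
$|\nabla\rho_{\tau-t}(x-y)\,b(y,t)|\leq CB\rho_{\tau-t}(x-y)$. The claim follows
from $\rho_{\tau-t}*\rho_t=\rho_\tau$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{grad}]
Take $\delta$ as in Theorem \ref{main}, and so small that
\begin{equation}\label{damp}
f(p)/p-f'(p)>\delta\qquad\text{for }1/2\leq p\leq2 .
\end{equation}
Let $t\geq2\tau$ and $s=t-\tau$. We apply Lemma \ref{smooth} on $[s,t]$ to
$u-Y$, where $\dot Y=f(Y)$ and $Y(s)=a\in[0,1]$, and to $\partial_{x_i}u$. The
coefficients are $b=\int_0^1f'(Y+\theta(u-Y))\,d\theta$ and $b=f'(u)$, so $B$
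is independent of $s$ and $a$. We obtain
\begin{equation}\label{two}
|\nabla u(\cdot,t)|\leq C\rho_\tau*|u(\cdot,s)-a|,\qquad
|\nabla^2u(\cdot,t)|\leq C\rho_\tau*|\nabla u(\cdot,s)| .
\end{equation}
By \eqref{linear}, $\rho_\tau*u(\cdot,s)\leq Cu(\cdot,t)$. In view of the second
inequality in \eqref{two}, it is thus enough to prove
\begin{equation}\label{first}
|\nabla u|\leq Ce^{-\delta t}u\qquad\text{for }t\geq2\tau .
\end{equation}
The first inequality in \eqref{two}, with $a=0$, proves \eqref{first} on any
bounded interval $[2\tau,T]$. We take $T$ so large that, for $t\geq T$, we have
$u\leq2$ and
$$
u(x,t)\leq1/2\quad\Longrightarrow\quad
|x|\geq1,\quad|\xi|\geq q_{1/2}/2,\quad u(x,t)\geq C^{-1}|\xi|^{-N}.
$$
The bound $u\leq2$ comes from comparison with $\dot Y=f(Y)$. The implication
comes from Theorem \ref{main}, \eqref{conv} and $\Phi'(0^+)=1$.

Suppose first that $t\geq T$ and $u(x,t)\leq1/2$, and use \eqref{two} with
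$a=W(x,s)$. For $y\in B_x$, Proposition \ref{key} and \eqref{DW} give
$$
|u(y,s)-a|\leq KE(y,s)+Ce^{\kappa s}|x|^{-N}\frac{|y-x|}{|x|}
\leq CE(x,t)\big(1+|y-x|^\gamma\big),
$$
and $\rho_\tau$ has a finite moment of order $\gamma<\alpha$. For
$y\notin B_x$, we use $\rho_\tau(x-y)\leq C|x-y|^{-N}$ and $|u-a|\leq u+a$.
Altogether,
$$
|\nabla u(x,t)|\leq C\big(E(x,t)+M(s)|x|^{-N}+a|x|^{-\alpha}\big)
\leq Ce^{-\delta t}|\xi|^{-N}\leq Ce^{-\delta t}u(x,t).
$$

Consequently there is $K_1$ such that, for every unit vector $\omega$, the
function $Z=K_1e^{-\delta t}u-\partial_\omega u$ is positive for
$2\tau\leq t\leq T$, and also for $t\geq T$ wherever $u\leq1/2$. The set
$\{u\geq1/2\}$ is compact on bounded time intervals. So if $Z$ does not stay
positive, it has a first zero, at which $1/2<u\leq2$ and
$$
0\geq\partial_tZ+\Lambda^\alpha Z
=K_1e^{-\delta t}\big(f(u)-\delta u-f'(u)u\big).
$$
This contradicts \eqref{damp}. Hence $Z>0$, which proves \eqref{first}.
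\end{pf}

\begin{thebibliography}{9}

\bibitem{BG} R.~M. Blumenthal, R.~K. Getoor, \emph{Some theorems on stable
processes}, Trans. Amer. Math. Soc. {\bf 95} (1960), 263--273.

\bibitem{BJ} K. Bogdan, T. Jakubowski, \emph{Estimates of heat kernel of
fractional Laplacian perturbed by gradient operators}, Comm. Math. Phys.
{\bf 271} (2007), 179--198.

\bibitem{CCR} X. Cabr\'e, A.-C. Coulon, J.-M. Roquejoffre, \emph{Propagation in
Fisher-KPP type equations with fractional diffusion in periodic media},
C. R. Math. Acad. Sci. Paris {\bf 350} (2012), 885--890.

\bibitem{CR} X. Cabr\'e, J.-M. Roquejoffre, \emph{The influence of fractional
diffusion in Fisher-KPP equations}, Comm. Math. Phys. {\bf 320} (2013),
679--722.

\bibitem{D} R. Durrett, \emph{Maxima of branching random walks}, Z. Wahrsch.
Verw. Gebiete {\bf 62} (1983), 165--170.

\bibitem{H} Y. Hu, \emph{Nonlocal Fisher--KPP propagation with heavy tails},
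arXiv:2610.30986 (2026).

\bibitem{MM} S. M\'el\'eard, S. Mirrahimi, \emph{Singular limits for
reaction-diffusion equations with fractional Laplacian and local or nonlocal
nonlinearity}, Comm. Partial Differential Equations {\bf 40} (2015), 957--993.

\bibitem{RSZ} Y.-X. Ren, R. Song, R. Zhang, \emph{Weak convergence of the
extremes of branching L\'evy processes with regularly varying tails},
arXiv:2210.06130 (2022).

\bibitem{RT} J.-M. Roquejoffre, A. Tarfulea, \emph{Gradient estimates and
symmetrization for Fisher-KPP front propagation with fractional diffusion},
J. Math. Pures Appl. {\bf 108} (2017), 399--424; arXiv:1502.06304.

\end{thebibliography}
\end{document}
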